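# Popular pairs of matchings for roommates with ties at the end of their lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the vertices of a graph rank their neighbors, a set of matchings is called popular if no single matching outvotes it, each vertex comparing the challenger with its best partner in the set. Three matchings always suffice, and two are known to suffice when all lists are strict. Whether two suffice in general is an open question of Connor et al.

We prove that two matchings suffice, and can be found in polynomial time, whenever every list consists of a strict ranking followed by one tie of arbitrary length. For strict lists we prove more: unless some matching gives everybody their first choice, two matchings *strictly* defeat every matching. We do not settle the question for ties in arbitrary positions or for weighted voters.

## 1 Introduction

In the roommates problem, agents are the vertices of a graph, and each of them ranks its neighbors. Two matchings can be compared by an election in which every agent votes for the one that gives it the better partner. A matching that loses no such election is *popular* [9]. Popular matchings need not exist, even for three agents with strict preferences.

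One remedy is to select several matchings and let every agent judge the selection by the best partner it offers. The selection is *popular* if no single matching wins an election against it. The *popular dimension* of a class of instances is the least $k$ such that every instance in the class has a popular set of at most $k$ matchings. Connor et al. [4] proved that the popular dimension of the roommates problem is 2 for strict preferences, and either 2 or 3 when ties or weighted voters are allowed. Kavitha, Matuschke and Schmidt-Kraepelin [12] also single out this gap as an open question.

In this paper, we close the gap for unweighted agents whose ties occur at the end of their lists. Such lists arise when an agent ranks the partners it knows and is willing to take any of the others. They include strict lists as well as agents who are completely indifferent. We also ask when a pair of matchings can win every election outright, and answer this question for strict lists.

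### 1.1 Related work

We first recall what is known about single popular matchings, and then turn to popular sets.

**Popular matchings and ties.** In bipartite graphs with strict lists, stable matchings exist [8] and are popular [9]. In general graphs, deciding whether a popular matching exists is NP-complete [7, 10]. With ties, the problem is NP-complete in bipartite graphs too [2]. Cseh, Huang and Kavitha [5] showed that it remains so if every list is either strict or a single tie, a subclass of the instances considered here. Ties at the end of the lists are also a standard restriction in the study of stable matchings [15].

**Condorcet winning sets.** Elkind, Lang and Saffidine [6] introduced sets of candidates that jointly defeat every opponent. If voters rank all candidates strictly, six candidates suffice [3], and even five do [16].

**Popular sets of matchings.** For house allocation, where only one side votes, two matchings suffice even with ties [4, 12]. Kavitha et al. [12] further prove that with strict one-sided preferences, two matchings strictly defeat every matching, unless some matching gives all agents their top choice. For two-sided preferences with ties, the best published bound we know is 3, even in bipartite graphs [4].

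### 1.2 Our results and structure of the paper

Table 1 summarizes our results. The proofs of statements marked by ($\star$) are given in Appendix A.

**Section 2.** We define the model and recall how popularity can be certified by weights on the vertices.

**Section 3.** Theorem 3 gives a polynomial-time algorithm that finds a popular pair of matchings if ties occur only at the end of the lists. Hence the popular dimension of this class is exactly 2. The union of two matchings cannot contain an odd cycle, and our algorithm avoids cycles altogether: an agent proposes only while it holds no proposal itself. For arbitrary ties, Corollary 7 bounds the margin by which our pair can lose.

**Section 4.** Theorem 8 shows that for strict lists, either a top-choice matching exists or some pair strictly defeats every matching. This strengthens the bound of [4] for strict roommates instances, and gives a two-sided counterpart of the result in [12].

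## 2 Preliminaries

Section 2.1 fixes our notation. Section 2.2 states the problem and two simple facts.

### 2.1 Model and notation

**Graphs.** Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges, and $N(v)$ is the set of neighbors of $v$. Isolated vertices never vote, so we assume there are none. An edge set *covers* the endpoints of its edges. A *linear forest* is an edge set whose components are paths. Coloring each path alternately splits a linear forest into two matchings.

**Preferences.** Each vertex $v$ has a weak order over $N(v)$, and strictly prefers every neighbor to being unmatched, denoted by $\bot$. The *tail* of $v$ is the set of its least preferred neighbors, and the *head* of $v$ consists of its other neighbors. An instance has *trailing ties* if every vertex orders its head strictly. A *top-choice matching* gives every vertex a most preferred neighbor.

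**Votes and popularity.** For $H\subseteq E$, let $H(v)$ be a most preferred neighbor of $v$ in $H$, or $\bot$ if $H$ does not cover $v$. For $x\in N(v)\cup\{\bot\}$, let $\mathrm{vote}_v(x,H)$ be $+1$ if $v$ prefers $x$ to $H(v)$, $-1$ if $v$ prefers $H(v)$ to $x$, and $0$ otherwise. Adding edges to $H$ never increases a vote. For a matching $M$, put

$$\Delta(M,H)=\sum_{v\in V}\mathrm{vote}_v(M(v),H).$$

A pair $\{M_1,M_2\}$ of matchings is *popular* if $\Delta(M,M_1\cup M_2)\le 0$ for every matching $M$. It is *strictly popular* if this inequality is strict for every $M$. In [12] such sets are called weakly Condorcet-winning and Condorcet-winning, respectively.

### 2.2 Problem definition and initial results

> **Popular Pair**
> *Input:* A graph $G$ and, for each vertex, a weak order over its neighbors.
> *Task:* Find a popular pair of matchings in $G$.

It is well known that one matching is not enough.

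**Observation 1.** *Some instance with strict lists has no popular matching.*

*Proof.* Take a triangle in which $a$, $b$ and $c$ have first choices $b$, $c$ and $a$, respectively. The matching $\{ab\}$ loses to $\{bc\}$ by two votes to one. The other nonempty matchings are symmetric, and the empty matching loses to all of them. ∎

We use the linear programming certificates that are standard for popular matchings [11, 13]. A vector $\alpha\in\mathbb{Z}^V$ is a *certificate* for $H$ if

- **(c1)** $\alpha_u+\alpha_v\ge \mathrm{vote}_u(v,H)+\mathrm{vote}_v(u,H)$ for every edge $uv\in E$, and
- **(c2)** $\alpha_v\ge \mathrm{vote}_v(\bot,H)$ for every $v\in V$.

Thus (c2) requires $\alpha_v\ge -1$ if $H$ covers $v$, and $\alpha_v\ge0$ otherwise. An edge or vertex is *tight* if its inequality holds with equality.

**Observation 2.** *If $\alpha$ is a certificate for $H$, then $\Delta(M,H)\le\sum_v\alpha_v$ for every matching $M$. Equality holds only if all edges of $M$ and all vertices not covered by $M$ are tight.*

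*Proof.* Add up (c1) over the edges of $M$ and (c2) over the remaining vertices. ∎

## 3 Instances with trailing ties

We begin with our main result.

**Theorem 3.** *Every instance with trailing ties has a popular pair of matchings, and such a pair can be found in polynomial time. Consequently, the popular dimension of this class is exactly 2.*

The algorithm has two phases. In the first, vertices propose along their heads only. As in the algorithms for house allocation [4, 12], a vertex can hold two proposals. Here, however, it must give up its own proposal in order to do so. The second phase uses the tails to cover vertices that are left over.

**Layouts.** We describe the first phase in a form that can be reused in Section 4. Suppose that each vertex $v$ has a *wish list* $L(v)\subseteq N(v)$ that it orders strictly, and that $v$ prefers every member of $L(v)$ to every other neighbor.

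A *layout* is a digraph on $V$ without directed cycles in which

- every arc $u\to v$ satisfies $v\in L(u)$, and
- every vertex has at most one leaving arc and at most two incident arcs.

The underlying edge set of a layout is a linear forest.

A vertex with a leaving arc is a *proposer*, and the other end of this arc is its *target*. A proposer with no entering arc is a *start*. A vertex with no leaving arc is a *root*. We call a root *empty*, *half* or *full* if it has 0, 1 or 2 entering arcs.

Following the arcs from a start, we eventually reach a root. The proposers met on the way form a *branch*. The branches partition the proposers, and they correspond bijectively to the arcs entering roots.

A vertex $v$ *refuses* $u$ if $v$ is a full root and weakly prefers at least one of its in-neighbors to $u$. A proposer *envies* the vertices that it prefers to its target. A layout is

- *sound* if every proposer is refused by all vertices it envies;
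- *settled* if it is sound and every empty root $w$ is refused by all vertices of $L(w)$.

**Lemma 4 ($\star$).** *A settled layout exists and can be found in polynomial time.*

*Proof sketch.* An empty root proposes to the best vertex that does not refuse it, as in deferred acceptance [8]. If that vertex already has both an entering and a leaving arc, it withdraws its own proposal, and the vacated place is offered to those who envy it. The process is not monotone in the preferences. It terminates because each withdrawal increases the number of arcs entering roots. ∎

A *standard weighting* of a layout is obtained by choosing one *payer* in each branch. Payers get weight $-1$, other proposers get weight $0$, and the weight of a root is its number of entering arcs.

**Lemma 5.** *Let $H$ contain the underlying edges of a settled layout.*

*(a) Let $u$ be a proposer and $v\in N(u)$. If $v$ is the target of $u$, then $\mathrm{vote}_u(v,H)\le0$. If $v$ is not the target of $u$ and does not refuse $u$, then $\mathrm{vote}_u(v,H)=-1$.*

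*(b) Every standard weighting $\alpha$ has sum $0$, and satisfies (c1) on every edge neither of whose ends is an empty root.*

*Proof.* (a) The first claim is immediate. In the second, $u$ does not envy $v$, by soundness. The target of $u$ lies in $L(u)$ and hence is tied with no other neighbor. So $u$ strictly prefers it to $v$.

(b) Each branch contributes $-1$ through its payer and $+1$ through its root, so the sum is $0$. Now let $uv$ be an edge as in the statement.

- *Both ends are proposers.* If neither is the target of the other, both votes are $-1$ by (a), and $\alpha_u+\alpha_v\ge-2$. If $u\to v$ is an arc, then $v\to u$ is not, so the votes add up to at most $-1$. Since $u$ and $v$ are in the same branch, $\alpha_u+\alpha_v\ge-1$.
- *$u$ is a proposer and $v$ is a half root.* Here $\alpha_u+\alpha_v\ge0$. If $u\to v$ is an arc, both votes are at most $0$. Otherwise $u$ votes $-1$.
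- *$u$ is a proposer and $v$ is a full root.* Here $\alpha_u+\alpha_v\ge1$. If $u$ votes $+1$, then $v$ refuses $u$, so $v$ votes at most $0$. Thus the votes add up to at most $1$.
- *Both ends are roots.* Here $\alpha_u+\alpha_v\ge2$. ∎

**Covering the empty roots.** Let $W$ be the set of empty roots of a layout. Let $O$ be the set of vertices with exactly one incident arc, that is, the starts and the half roots. Put $b(v)=2$ for $v\in W$ and $b(v)=1$ for $v\in O$. Let $\Gamma$ consist of the edges of $G$ with one end in $W$ and the other in $W\cup O$.

The next lemma is a variant of the star-factor theorem of Las Vergnas [14] and of Amahashi and Kano [1].

**Lemma 6 ($\star$).** *In polynomial time we can find sets $K\subseteq\Gamma$ and $D\subseteq W$ with the following properties, where $A$ denotes the set of $\Gamma$-neighbors of $D$.*

*(i) Every $v\in W\cup O$ has degree at most $b(v)$ in $K$, and every edge of $K$ has an end in $W$ whose degree in $K$ is 1.*

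*(ii) $K$ covers $W\setminus D$, and every vertex of $D$ has degree at most 1 in $K$.*

*(iii) Every $a\in A$ has exactly $b(a)$ neighbors in $K$, all of them in $D$. In particular, $A\cap D=\emptyset$.*

**Our algorithm.**

> **Algorithm 1.** *Input:* an instance with trailing ties.
> 1. Let $L(v)$ be the head of $v$, for every $v\in V$.
> 2. Compute a settled layout (Lemma 4), and let $H_0$ be its underlying edge set.
> 3. Compute $K$ and $D$ for this layout (Lemma 6).
> 4. Split $H=H_0\cup K$ into two matchings and return them.

*Proof of Theorem 3.* By Lemma 6(i), all degrees in $H$ are at most 2. Moreover, every edge of $K$ has an end of degree 1 in $H$, so it lies on no cycle. As $H_0$ is acyclic, $H$ is a linear forest, and Step 4 can be carried out. The algorithm runs in polynomial time. By Observation 2, it remains to find a certificate for $H$ with sum $0$.

**Construction.** Let $\alpha^0$ be the standard weighting whose payers are the starts. It is $0$ on $W$. Define

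$$
\alpha_v=\begin{cases}
-1 & \text{if } v\in D \text{ and } K \text{ covers } v,\\
\alpha^0_v+b(v) & \text{if } v\in A,\\
\alpha^0_v & \text{otherwise.}
\end{cases}
$$

Each covered vertex of $D$ has exactly one edge in $K$, and this edge leads to $A$. Each $a\in A$ receives exactly $b(a)$ such edges. Hence $\sum_v\alpha_v=\sum_v\alpha^0_v=0$.

**Correctness.** All weights are at least $-1$. A vertex not covered by $H$ lies in $D$ and has weight $0$. So (c2) holds.

Since $\alpha\ge\alpha^0$ outside $W$, Lemma 5(b) gives (c1) on every edge that avoids $W$. Consider an edge $wv$ with $w\in W$. If one of its ends is in $D$, choose the names so that $w\in D$. Write

$$r_w=\alpha_w-\mathrm{vote}_w(v,H),\qquad r_v=\alpha_v-\mathrm{vote}_v(w,H).$$

We must show that $r_w+r_v\ge0$.

First suppose that $v$ is in the head of $w$. The layout is settled, so $v$ is a full root that refuses $w$. Thus $r_v\ge2$, while $r_w\ge-2$.

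From now on, $v$ is in the tail of $w$. If $H$ covers $w$, then $\mathrm{vote}_w(v,H)\le0$. Otherwise $\alpha_w=0$. In either case $r_w\ge-1$. If $w\notin D$, then $w$ is covered and $\alpha_w\ge0$, so even $r_w\ge0$.

*Case 1: $v\notin W\cup O$.* If $v$ is a full root, then $r_v\ge2-1=1$. Otherwise $v$ is a proposer but not a start, so $\alpha_v=0$. The empty root $w$ is not its target and does not refuse it. By Lemma 5(a), $v$ votes $-1$, and $r_v=1$.

*Case 2: $v\in W\cup O$.* Then $wv\in\Gamma$. We have $v\notin D$, by the choice of names and because $A\cap D=\emptyset$. We claim that

$$\alpha^0_v-\mathrm{vote}_v(w,H)\ge0. \tag{1}$$

- If $v$ is a start, then $\alpha^0_v=-1$, and $v$ votes $-1$ by Lemma 5(a).
- If $v$ is a half root, then $\alpha^0_v=1$.
- If $v\in W$, then $v$ is covered, as $v\notin D$. All vertices in the head of $v$ are full roots, so $w$ is in the tail of $v$, and $v$ votes at most $0$.

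If $w\notin D$, then (1) gives $r_v\ge0$, and we know that $r_w\ge0$. If $w\in D$, then $v\in A$, so (1) gives $r_v\ge b(v)\ge1$.

Thus $\alpha$ is a certificate, and the returned pair is popular. The lower bound of 2 follows from Observation 1, since strict lists have trailing ties. ∎

For arbitrary weak orders, we obtain a guarantee that depends only on how many lists violate our assumption.

**Corollary 7.** *If at most $q$ vertices have a tie in their head, then in polynomial time we can find matchings $M_1,M_2$ with $\Delta(M,M_1\cup M_2)\le q$ for every matching $M$.*

*Proof.* Break the ties in the heads arbitrarily and apply Theorem 3. Restoring these ties affects the votes of at most $q$ vertices, each by at most 1. ∎

## 4 Strictly popular pairs for strict lists

With ties, a strictly popular pair need not exist. If four mutually adjacent agents are completely indifferent, no pair beats a perfect matching. For strict lists, the only obstacle is a top-choice matching, which by itself beats every other matching.

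**Theorem 8.** *Given an instance with strict lists, we can find in polynomial time either a top-choice matching or a strictly popular pair of matchings.*

*Proof.* Put $L(v)=N(v)$ for every $v$. Compute a settled layout, and let $H_0$ be its underlying edge set. We distinguish three cases.

**Case A: there is a full root.** Take a standard weighting and lower the weight of every full root from 2 to 1. The resulting vector $\alpha$ has negative sum and satisfies (c2) for $H_0$. We check (c1) on the edges where Lemma 5(b) no longer applies.

- Let $u$ be a proposer and $v$ a full root, so $\alpha_u+\alpha_v\ge0$. If $v$ is the target of $u$, both votes are at most $0$. Otherwise, if $v$ does not refuse $u$, then $u$ votes $-1$. If $v$ does refuse $u$, then $v$ votes $-1$, because its list is strict and $u$ is not its in-neighbor.
- An edge between two nonempty roots has weight sum 2.
- Every neighbor of an empty root is a full root that refuses it. On such an edge the votes are $+1$ and $-1$, and the weight sum is 1.

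By Observation 2, the two matchings forming $H_0$ are strictly popular.

In the remaining cases there is no full root, so nobody is refused. Hence there is no empty root either, and the target of every proposer is its first choice. Every component of $H_0$ consists of one branch and one half root.

By Lemma 5(b), every standard weighting is a certificate with sum $0$ for every $H\supseteq H_0$. By Observation 2, it suffices to choose a linear forest $H\supseteq H_0$ and a standard weighting so that no matching $M$ has all its edges and uncovered vertices tight. Such a matching would have to cover each vertex of nonnegative weight by a tight edge.

**Case B: every branch is a single vertex.** Then $H_0$ is a perfect matching. If it also gives every root its first choice, it is a top-choice matching.

Otherwise, take a root $t$ whose first choice $v$ lies in another component, and let $H=H_0\cup\{tv\}$. Now $t$ votes $0$ for $v$ and $-1$ for every other neighbor. Consider any edge $tu$.

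- If $u$ is a root, the weight sum is 2 and the votes add up to at most 1.
- If $u$ is a proposer, the weight sum is 0. If $u=v$, then $u$ votes $-1$. If $u\ne v$, then $t$ votes $-1$ and $u$ votes at most $0$. In both cases the votes add up to at most $-1$.

So no edge at $t$ is tight, as required.

**Case C: some component $P$ ends with arcs $y\to x\to t$, where $t$ is its root.** Choose $x$ as the payer of $P$, and the start as the payer of every other component. Let $S$ be the set of neighbors of $t$ that are starts or roots of other components.

If $S=\emptyset$, put $H=H_0$. Otherwise, add to $H_0$ the edge from $t$ to its favorite vertex of $S$. This edge joins the ends of two different paths, so $H$ is a linear forest. In both cases $t$ votes at most $0$ for every member of $S$.

Suppose that all edges and uncovered vertices of a matching $M$ are tight. As $\alpha_y=0$, some edge $yu$ of $M$ is tight. Assume that $u\ne x$, so that $y$ votes $-1$.

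- If $u$ is a root, the votes add up to at most $0$, and the weight sum is $1$.
- If $u$ is a proposer with target $y$, the votes add up to at most $-1$, and the weight sum is $0$.
- If $u$ is any other proposer, the votes add up to $-2$, and the weight sum is at least $-1$.

None of these edges is tight, so $yx\in M$.

As $\alpha_t=1$, the matching $M$ also contains a tight edge $tu$, and $u\neq x$. If $u$ is a root, then $u\in S$, and tightness forces $t$ to vote $+1$. If $u$ is a proposer, then its target is not $t$, so it votes $-1$. Tightness then forces $\alpha_u=-1$ and a vote of $+1$ by $t$. Since $u\ne x$, the payer $u$ is the start of another component, so again $u\in S$. Either way $t$ votes $+1$ for a member of $S$, a contradiction. ∎

## 5 Conclusion

We showed that two matchings can withstand every challenger in roommates instances with trailing ties, and can strictly defeat every challenger when lists are strict and no top-choice matching exists.

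| Voters | Lists | Previously known | Our result | Statement |
|---|---|---|---|---|
| unweighted | strict | dimension 2 [4] | strictly popular pair or top-choice matching | Thm. 8 |
| unweighted | trailing ties | dimension 2 or 3 [4] | dimension exactly 2 | Thm. 3 |
| unweighted | $q$ lists with a tie in the head | dimension 2 or 3 [4] | a pair that loses by at most $q$ votes | Cor. 7 |
| weighted | strict or with ties | dimension 2 or 3 [4] | none | |

*Table 1. Summary of our results. All our solutions can be found in polynomial time.*

The popular dimension remains open for ties in arbitrary positions and for weighted voters. Our argument uses the strictness of the heads in Lemma 5(a). If a start is indifferent between its target and another start, the votes on that edge add up to $-1$, while the weights add up to $-2$. Can the layout always be rearranged to avoid such edges, or do some instances need a third matching?

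## A Appendix: Missing proofs from Section 3

**Lemma 4.** *A settled layout exists and can be found in polynomial time.*

*Proof.* We start from the layout without arcs, which is sound, and repeat the following step until the layout is settled.

**The step.** Take an empty root $w$ that is not refused by all vertices of $L(w)$. Let $v$ be its favorite vertex in $L(w)$ that does not refuse it, and add the arc $w\to v$. No arc enters $w$, so this creates no cycle. Every vertex that $w$ now envies refuses it. What happens next depends on the role of $v$ before the arc was added.

*Type 1: $v$ had at most one incident arc.* We make no further change. Every full root keeps its in-neighbors, so the layout is sound.

*Type 2: $v$ was a full root.* Since $v$ did not refuse $w$, it strictly prefers $w$ to both of its old in-neighbors. Delete the arc from one of them, which thereby becomes an empty or half root. The vertex $v$ is still full, and its best in-neighbor has improved. All refusals persist, so the layout is sound.

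*Type 3: $v$ was a proposer with an entering arc.* Delete the arc from $v$ to its target $z$, so that $v$ becomes a full root. If $z$ was not a full root, no refusal is lost and the layout is sound. Otherwise $z$ is now a half root, and soundness can fail only for proposers that envy $z$.

We repair this as follows. If no proposer envies $z$, stop. Otherwise, let $u$ be one that $z$ likes best among them, let $z'$ be the target of $u$, and replace $u\to z'$ by $u\to z$.

The new arc enters a root, so it creates no cycle. The vertex $z$ is full again and refuses every proposer that still envies it. The vertex $u$ envies only vertices that it envied before. Refusals can be lost only at $z'$, and only if $z'$ was a full root. In that case we repeat the repair with $z'$ in place of $z$, and otherwise we stop.

Each repetition strictly improves the target of a proposer. So after at most $2m$ repetitions we have a sound layout.

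**Termination.** Let $\Psi$ be the number of arcs entering roots, so $0\le\Psi\le n$. In every step, $w$ ceases to be a root. This does not lower $\Psi$, because no arc enters $w$.

- A step of Type 1 decreases the number of roots and does not decrease $\Psi$.
- A step of Type 2 keeps the number of roots and does not decrease $\Psi$. It keeps the set of full roots, strictly improves the best in-neighbor of one of them, and leaves the others unchanged.
- A step of Type 3 keeps the number of roots and increases $\Psi$. Indeed, the new root $v$ contributes 2, deleting $v\to z$ costs at most 1, and each repair replaces an arc by one that enters a root.

Hence there are at most $n$ steps of Type 1 and at most $n$ steps of Type 3, and at most $2m$ consecutive steps are of Type 2. The process therefore stops after $O(nm)$ steps, each taking polynomial time. ∎

**Lemma 6.** *In polynomial time we can find sets $K\subseteq\Gamma$ and $D\subseteq W$ satisfying (i)–(iii).*

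*Proof.* We maintain a set $K\subseteq\Gamma$, initially empty, in which every vertex $v$ has degree at most $b(v)$. All degrees below refer to $K$.

While some edge of $K$ has no end in $W$ of degree 1, delete such an edge. This uncovers no vertex of $W$, and it establishes (i).

Call $v$ *saturated* if its degree is $b(v)$. By (i), every $K$-neighbor of a saturated vertex is a vertex of $W$ of degree 1.

Let $D$ be the set of all vertices $u_k$, $k\geq 0$, for which there is a sequence

$$u_0,a_1,u_1,\dots,a_k,u_k$$

such that $u_0\in W$ is uncovered and, for each $i\ge1$, the vertex $a_i$ is saturated, $u_{i-1}a_i\in\Gamma$ and $a_iu_i\in K$. Then $D\subseteq W$, the set $D$ contains all uncovered vertices of $W$, and its members have degree at most 1. This is (ii). In particular, no vertex of $D$ is saturated.

Suppose that some $u_k\in D$ has an unsaturated $\Gamma$-neighbor $a$. Take a shortest sequence ending in $u_k$. Its vertices are distinct, and none of the edges $u_{i-1}a_i$ is in $K$. For each $i$, replace $a_iu_i$ by $u_{i-1}a_i$ in $K$.

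If $k\ge1$, then $u_0$ now has degree 1, $u_k$ has degree 0, and all other degrees are unchanged. The vertex $a$ is still unsaturated, even if $a=u_0$, because $b(u_0)=2$. So we can add the edge $u_ka$. The new set covers $u_0$ and every vertex of $W$ that was covered before. We restore (i) by deletions as above and recompute $D$.

This can happen at most $n$ times. At the end, every $a\in A$ is saturated, and by the definition of $D$ all its $K$-neighbors lie in $D$. No vertex of $D$ is saturated, so $A\cap D=\emptyset$. This is (iii). ∎
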